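\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\fz}{\mathfrak z}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Orth}{\operatorname{O}}
\newcommand{\tO}{\widetilde{\Orth}^+}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[Jacobi lifting in half-integral weight]{The lifting of Jacobi forms of half-integral weight and of Fourier--Jacobi polynomials}
\author{Claude}
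\date{Autonomous unpublished manuscript}

\begin{abstract}
The Jacobi lifting of Cl\'ery and Gritsenko gives an orthogonal modular form of integral weight with a prescribed first Fourier--Jacobi coefficient. We show that in signature $(2,n)$ a lifting also exists in every half-integral weight $k>n$, for every multiplier system of the Jacobi group. More generally, all Fourier--Jacobi coefficients of index at most $m$ can be prescribed, subject only to the evident symmetries, if $k>12m+\frac n2+1$ and $k>\frac{23}2m+n$. For $m\geqslant n-2$ only the first inequality is needed, and it cannot be improved in general.
\end{abstract}
\maketitle

\section*{Introduction}

A modular form on an orthogonal group of signature $(2,n)$ has an expansion in Jacobi forms at every one-dimensional cusp, and one would like to know how such an expansion can begin. For the first term the classical answer is the lifting of Maass and Gritsenko (see \cite{EZ}, \cite{G}). Cl\'ery and Gritsenko extended it to Jacobi forms with characters. Let $L$ be an even positive definite lattice of rank $n_0=n-2$ and let $\varphi\in J_{k,L;t}(v_\eta^D\times\nu)$. Suppose that $k$ is integral, that $D$ is an even divisor of $24$, and that $\nu$ is trivial if $Q=24/D$ is odd. By \cite[Theorem 2.2]{CG}, $\varphi$ is the first Fourier--Jacobi coefficient of a modular form for the stable orthogonal group $\tO(2U\oplus L(-Qt))$.

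The additive lifting of Borcherds \cite[\S 14]{B} is more general, but it too produces only integral weights. In half-integral weight there are the liftings of the two series $\vartheta$ and $\vartheta_{3/2}$ found by Gritsenko and Nikulin \cite{GN}, and Wang and Williams \cite{WW} constructed Borcherds products in every rank. We do not know of an earlier general lifting theorem in these weights.

Several coefficients at once occur in the theory of symmetric formal Fourier--Jacobi series (see \cite{A}, \cite{IPY}, \cite{BR1}, \cite{BR2}, \cite{F}, \cite{P}). The main results there say that an \emph{infinite} symmetric series is a modular form. They do not decide whether a \emph{finite} symmetric sum can be continued. For $\operatorname{Sp}_2(\ZZ)$ this follows from Aoki's dimension count \cite{A}, but in general there are obstructions.

In this paper we allow half-integral weights and any number of coefficients. Our main result (Theorem \ref{main}) holds for any subgroup of finite index in $\Orth^+(2U\oplus L(-1))$ and any multiplier system of finite order. It says that compatible Jacobi forms of weight $k\in\frac12\ZZ$ and of indices at most $m$, given at any set of cusps, are the initial Fourier--Jacobi coefficients of a modular form if
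\begin{equation}\label{bound}
k>12m+2+\frac{n_0}2\qquad\text{and}\qquad k>\frac{23}{2}\,m+2+n_0 .
\end{equation}
The bounds depend neither on the group nor on the determinant of $L$. For $m\geqslant n_0$ the first inequality implies the second. The first is sharp: if $L$ is unimodular, the statement fails for $k=12m+2+\frac{n_0}2$. The factor $12$ cannot be lowered for any $L$ (Proposition \ref{sharp}).

As an application we prove in Theorem \ref{half} that every Jacobi form of half-integral weight $k>n_0+2$, with any $D$ and $\nu$, has a lifting. If $D$ divides $24$ and $k\geqslant n_0+2+\frac D2$, the lifting can be chosen modular for the whole group $\tO(2U\oplus L(-Qt))$, as in \cite{CG}. Unlike the theorem in \cite{CG}, these are existence theorems without a formula for the Fourier coefficients. We do not treat half-integral weights below $n_0+2$, and we do not claim that the second inequality in \eqref{bound} is optimal.

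In \S 1 we define compatible families and extend them to all cusps. In \S 2 we construct an invariant weight function for the $\bar\partial$-equation, and in \S 3 we use it to prove the main theorem. Half-integral weights are the subject of \S 4. The use of potentials supported on horoballs follows Bakker and Tsimerman \cite{BT}, and potentials on tubes around a geodesic subvariety go back to Hwang and To \cite{HT}. Our horoballs and tubes overlap, and we combine them by means of Kiselman's minimum principle \cite{K}. The number $12$ plays a similar role in the work of Hulek \cite{H} and Shepherd-Barron \cite{SB} on Siegel modular varieties.

\section{Cusps and Fourier--Jacobi polynomials}

Let $L$ be an even positive definite lattice of rank $n_0\geqslant1$ and put
$$
M=U\oplus L_1,\qquad L_1=U_1\oplus L(-1),\qquad n=n_0+2,
$$
where $U=\langle e,f\rangle$ and $U_1=\langle e_1,f_1\rangle$ are hyperbolic planes. We write $(x,y)$ for the form on $M$ and $x\cdot y$ for the positive form on $L$, and we put $|\fz|^2=\fz\cdot\bar\fz$. Let $\cD$ be the domain of type IV attached to $M$. The letter $c$ denotes a primitive isotropic vector of $M$. By a \emph{plane} we mean a primitive totally isotropic sublattice $J\subset M$ of rank $2$.

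Given $c$, choose an isotropic $c'\in M\otimes\QQ$ with $(c,c')=1$. The vectors $\cZ=-\frac12(Z,Z)c+Z+c'$ identify $\cD$ with the tube of all $Z=X+iY$ such that $Y$ lies in the positive cone $C$ of the real Lorentzian space $\langle c,c'\rangle^\perp$. We put $N=\frac12(Y,Y)$, so that $(\cZ,\bar\cZ)=4N$.

For a plane $J\ni c$ let $u_J\in\bar C$ be the generator of $J/\ZZ c$. The translations $Z\mapsto Z+\zeta u_J$ are Eichler transvections, and they do not depend on the choice of $c\in J$. For $\lambda\in\bar C$ we call $(\lambda,u_J)$ the \emph{index} of $\lambda$ at $J$, and we put
$$
h_J(\lambda)=\max\{t:\ \lambda-tu_J\in\bar C\}.
$$
This equals $(\lambda,\lambda)/2(\lambda,u_J)$ if the index is positive. If $J'\ne J$ is another plane through $c$, then $(u_J,u_{J'})$ is a positive integer and
\begin{equation}\label{shared}
(\lambda,u_{J'})\geqslant h_J(\lambda)\,(u_J,u_{J'}).
\end{equation}

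For $c=e$ and $J_0=\langle e,e_1\rangle$ we use the coordinates $Z=\omega e_1+\fz+\tau f_1$. Here $u_{J_0}=e_1$ and $N=\Im\tau\Im\omega-\frac12|\Im\fz|^2$. Every pair $c\in J$ has such coordinates over $\QQ$. As in \cite{CG}, $\Gamma^J$ is the Jacobi group of $J_0$. It is generated by the Heisenberg group $H(L)$ and the elements $\{A\}$ with $A\in\SL_2(\ZZ)$. The reflection $V$ exchanges $\tau$ and $\omega$.

Let $\Gamma\subset\Orth^+(M)$ have finite index, let $k\in\frac12\ZZ$, and let $\chi$ be a multiplier system of weight $k$ and of finite order. Thus $\chi$ is a character of the double cover of $\Gamma$ defined by the square roots of the automorphy factor. When the automorphy factor is $1$ we take the root $1$.

\begin{definition}
A {\bf Fourier--Jacobi polynomial} of degree $m$ at $J$ is a holomorphic form $\Phi_J$ of weight $k$ on $\cD$ which transforms with $\chi$ under the stabilizer $\Gamma_J$ and has, for every $c\in J$, an expansion
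$$
\Phi_J(Z)=\sum_{\lambda\in\bar C,\ (\lambda,u_J)\leqslant m}a(\lambda)e^{2\pi i(\lambda,Z)} .
$$
It is cuspidal if only $\lambda\in C$ occur. Let $\cJ$ be a $\Gamma$-invariant set of planes. A family $(\Phi_J)_{J\in\cJ}$ of such polynomials is {\bf compatible} if

{\rm 1)} $\Phi_{\gamma J}|_k\gamma=\chi(\gamma)\Phi_J$ for all $\gamma\in\Gamma$;

{\rm 2)} for $c\in J\cap J'$, the forms $\Phi_J$ and $\Phi_{J'}$ have the same coefficient at every $\lambda$ whose indices at $J$ and at $J'$ are both at most $m$.

A {\bf lifting} of the family is a modular form $F\in M_k(\Gamma,\chi)$ whose terms of index at most $m$ at $J$ add up to $\Phi_J$, for every $J\in\cJ$.
\end{definition}

In coordinates, $\Phi_J=\sum_{j\leqslant m}\varphi_j(\tau,\fz)e^{2\pi ij\omega}$ with holomorphic Jacobi forms $\varphi_j$. The indices $j$ have a common denominator which depends only on $\Gamma$ and $\chi$. Compatibility is clearly necessary for the existence of a lifting.

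Suppose that $\Gamma\supset\Gamma^J$. Then $\Gamma_{J_0}$ is generated by $\Gamma^J$ and $\Gamma\cap\Orth(L)$. The group $\Gamma^J$ is transitive on the primitive vectors of $J_0$ and contains the translations by $L_1$. So every plane of $\Gamma J_0$ through $e$ is $\gamma J_0$ with $\gamma\in\Gamma\cap\Orth(L_1)$. Hence a sum of Jacobi forms for $(\Gamma^J,\chi)$ of indices at most $m$ generates a compatible family on $\Gamma J_0$ if and only if
\begin{equation}\label{sym}
a(\gamma\lambda)=\chi(\gamma)a(\lambda)\quad\text{whenever }\gamma\in\Gamma\cap\Orth(L_1),\ \ (\lambda,e_1)\leqslant m,\ \ (\gamma\lambda,e_1)\leqslant m .
\end{equation}

A compatible family defines a formal Fourier series $\Theta_c$ for each $c$. Its coefficient at $\lambda$ is that of $\Phi_J$ if $(\lambda,u_J)\leqslant m$ for some $J\in\cJ$ through $c$, and is zero otherwise. These series are equivariant, that is, $\Theta_{\gamma c}|_k\gamma=\chi(\gamma)\Theta_c$.

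\begin{lemma}\label{RR}
Let $(\Theta_c)$ be any equivariant system of formal Fourier series supported in the closed positive cones. Let $J$ be a plane, and let $m_c\geqslant0$ be a $\Gamma_J$-invariant function of the line $\ZZ c\subset J$. Denote by $\bar m$ its mean over the cusps of the modular curve of $\Gamma_J$, weighted by their widths. If $k>12\bar m+2+\frac{n_0}2$, then there is a Fourier--Jacobi polynomial of degree $m$ at $J$ which, for all $c\in J$, has the same coefficient as $\Theta_c$ at every $\lambda$ with $(\lambda,u_J)\leqslant m$ and $h_J(\lambda)\leqslant m_c$. It can be chosen cuspidal if the $\Theta_c$ are supported in the open cones.
\end{lemma}

\begin{proof}
We treat each index $j$ separately. It is enough to find a solution which transforms correctly under a subgroup of finite index in $\Gamma_J$, since averaging preserves the prescribed coefficients.

Let $j>0$. Take a subgroup $\Gamma_1\ltimes H(L')$ in the kernel of $\chi$. We choose it so that $L'(j)$ is even, $\Gamma_1$ is identified with a torsion-free subgroup of finite index $d$ in $\operatorname{PSL}_2(\ZZ)$, and $\Gamma_1$ fixes all theta-series $\theta_\mu$ of $L'(j)$. The Jacobi forms of index $j$ for this group are the sums $\sum g_\mu\theta_\mu$ with arbitrary modular forms $g_\mu$ of weight $k'=k-\frac{n_0}2$ for $\Gamma_1$. A term $e^{2\pi ir\tau}$ of $g_\mu$ at a cusp $c$ contributes the $\lambda$ with $h_J(\lambda)=r$. By equivariance the part of index $j$ of $\Theta_c$ has a formal theta decomposition of the same kind. So we must prescribe the terms with $r\leqslant m_c$ of each $g_\mu$ at each cusp of $\Gamma_1$.

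Let $s$ be the number of these cusps. Their widths add up to $d$. The line bundle of forms of weight $k'$ in which all the terms in question vanish therefore has degree at least
$$
k'd/12-\bar md-s>d/6-s .
$$
The right-hand side is the degree of the canonical bundle. Thus $H^1$ vanishes and the terms can be prescribed. For $j=0$ the same argument applies to modular forms of weight $k$. In the cuspidal case we take the term of index $0$ to be zero.
\end{proof}

\begin{corollary}\label{extend}
If $k>12m+2+\frac{n_0}2$, then every compatible family of degree $m$ extends to a compatible family on the set of all planes. A cuspidal family has a cuspidal extension.
\end{corollary}

\begin{proof}
Apply the lemma, with $m_c=m$, to one plane in each $\Gamma$-orbit outside $\cJ$. If $\lambda$ has index at most $m$ at two planes $J\neq J'$ through $c$, then $h_J(\lambda)$ and $h_{J'}(\lambda)$ are at most $m$ by \eqref{shared}. So both coefficients are equal to that of $\Theta_c$.
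\end{proof}

\section{An invariant weight function}

The aim of this section is the following statement.

\begin{proposition}\label{weight}
Let $\frac{23}2\leqslant\kappa\leqslant12$. There is an $\Orth^+(M)$-invariant function $\psi:\cD\to[-\infty,\infty)$ with the following properties.

{\rm 1)} The function $\psi-\kappa\log N$ is plurisubharmonic.

{\rm 2)} If $s>0$ and $(12-\kappa)s<n_0$, then $e^{-s\psi}$ is locally integrable.

{\rm 3)} For every plane $J$ and every compact $K\subset\cD$ there is $t_0\geqslant2$ such that
$$
\psi(Z+itu_J)=\psi(Z+it_0u_J)-4\pi t+O(\log t)\qquad(Z\in K,\ t\geqslant t_0).
$$
\end{proposition}

Property 1) does not depend on $c$, since a change of $c$ adds a pluriharmonic function to $\log N$.

\smallskip\noindent{\bf Heights.}
Let $x=x_++x_-$ be the decomposition of $x\in M\otimes\RR$ along $\langle\Re\cZ,\Im\cZ\rangle$ and its orthogonal complement. Put $\|x_\pm\|^2=\pm(x_\pm,x_\pm)$ and $|x|_Z^2=\|x_+\|^2+\|x_-\|^2$. For isotropic $x$ we have $|x|^2_Z=2\|x_\pm\|^2=|(x,\cZ)|^2/N$. In particular $|c|_Z^2=1/N$. The \emph{height} $h_J(Z)$ is the inverse of the covolume of $J$ for $|\cdot|_Z$. In the tube of any $c\in J$,
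$$
h_J(Z)=N/(Y,u_J)=h_J(Y).
$$

Let $\cP$ be the set of sublattices $P\cong 2U$ of $M$. Each of them is an orthogonal summand and has its own coordinates $(\omega,\fz,\tau)$. The planes in $P$ form two rulings. Two planes in the same ruling have zero intersection. Two planes in different rulings can be taken as $\langle e,e_1\rangle$ and $\langle e,f_1\rangle$. The function
$$
\sigma_P(Z)=|\fz|^2/2N
$$
depends only on $P$. If $\epsilon\in P^\perp\otimes\RR$ has norm $-1$, then $\|\epsilon_+\|^2\leqslant\sigma_P$ and $\|\epsilon_-\|^2\leqslant1+\sigma_P$. So the component $x'$ of any $x$ in $P^\perp\otimes\RR$ satisfies
\begin{equation}\label{proj}
|x'|\leqslant\sqrt{\sigma_P}\,\|x_+\|+\sqrt{1+\sigma_P}\,\|x_-\| .
\end{equation}
The projection $x\mapsto x'$ is integral, so \eqref{proj} shows that the sets $\{\sigma_P\leqslant1\}$ form a locally finite family. The same holds for the sets $\{h_J\geqslant\frac12\}$.

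\begin{lemma}\label{opposite}
{\rm 1)} If $J\cap J'=0$, then either $h_Jh_{J'}\leqslant\frac12$, or $P=J+J'$ lies in $\cP$ and $h_Jh_{J'}\leqslant(1+\sigma_P)^{-1}$.

{\rm 2)} If $\sigma_P(Z)\leqslant\frac15$, then each ruling of $P$ contains a plane with $h_J(Z)^{-2}<\frac53$.

{\rm 3)} Planes with pairwise non-zero intersections have a common vector $c$.
\end{lemma}

\begin{proof}
Put $q=\frac12\fz\cdot\fz$ and $\sigma=|\fz|^2/2N$. The ruling of $\langle e,e_1\rangle$ consists of the planes $\langle af_1+be,\ be_1-af\rangle$ with coprime $a,b$. Their covolumes are the values of the binary quadratic form
$$
N^{-1}\Im\bigl((\tau(a\omega+b)-aq)(a\bar\omega+b)\bigr).
$$
Its determinant is
$$
N^{-2}\bigl((\Im\tau\Im\omega+\tfrac12\Re q)^2-\tfrac14|q|^2\bigr)=(1+\tfrac\sigma2)^2-|q|^2/4N^2 .
$$
Since $|q|\leqslant\sigma N$, this lies between $1+\sigma$ and $(1+\frac\sigma2)^2$. Hermite's bound gives 2), because $\frac43\cdot 1.21<\frac53$.

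There is no totally isotropic subspace of dimension $3$. This gives 3). It also shows that in 1) the pairing of $J$ with $J'$ has a determinant $\pm d$ with $d\geqslant 1$. Use real coordinates in which $e,e_1$ is a basis of $J$ and $f,f_1$ span $J'\otimes\RR$. The values of our form at $(0,1)$ and $(1,0)$ are $1/h_J$ and $1/(dh_{J'})$. Their product is at least the determinant, so $h_Jh_{J'}\leqslant 1/(d(1+\sigma))$. If $d=1$, then $J+J'\cong2U$.
\end{proof}

We fix $\beta=1.002$ and put
$$
w(\sigma)=\max\Bigl(\frac{\kappa}{4\pi},\frac{\beta}{\sqrt{1+\sigma}}\Bigr),\qquad
\sigma_0=\Bigl(\frac{4\pi\beta}{\kappa}\Bigr)^2-1 .
$$
Then $\kappa/4\pi>0.91$ and $0<\sigma_0<\frac15$. The second entry of the maximum is the larger one exactly for $\sigma<\sigma_0$.

\begin{lemma}\label{isolated}
Suppose that $\sigma=\sigma_P(Z)\leqslant\sigma_0$ and that $h_J(Z)\leqslant w(\sigma)$ for all $J\subset P$. Then $h_J(Z)^{-2}>\frac53$ for all $J\not\subset P$, and $\sigma_{P'}(Z)>\frac15$ for all $P'\ne P$.
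\end{lemma}

\begin{proof}
In any coordinates for $P$, the planes $\langle e,e_1\rangle$ and $\langle e,f_1\rangle$ have heights $h=N/\Im\tau$ and $h'=N/\Im\omega$. Since $N\leqslant\Im\tau\Im\omega\leqslant(1+\sigma)N$, we get
\begin{equation}\label{hh}
hh'\leqslant N\leqslant(1+\sigma)hh'\leqslant\beta^2 .
\end{equation}
Thus $|c|_Z^2\geqslant\beta^{-2}$ for all $c\in P$. For isotropic $x$, \eqref{proj} and $\sigma<\frac15$ give $|x|_Z^2\geqslant0.84\,|x'|^2$.

If $J\cap P=0$, then $J$ projects onto a rank $2$ sublattice of $P^\perp$. This is even and definite, so its determinant is at least $3$, and $h_J^{-2}\geqslant3\cdot0.84^2>\frac53$. If $J\cap P=\ZZ c$ and $J=\langle c,x\rangle$, then $|x'|^2\geqslant2$ and
$$
h_J^{-2}=|c|_Z^2\min_{t\in\RR}|x+tc|_Z^2\geqslant1.68\,\beta^{-2}>\tfrac53 .
$$

Now let $\sigma_{P'}(Z)\leqslant\frac15$. By Lemma \ref{opposite}.2 and what we have just proved, each ruling of $P'$ contains a plane of $P$. Take these planes as $\langle e,e_1\rangle$ and $\langle e,f_1\rangle$. Then $P'$ is the image of $P$ under a translation $\fz\mapsto\fz+l$ with $l\in P^\perp$, and $\sigma_{P'}=|\fz-l|^2/2N$. By \eqref{hh}, both $|\fz|^2$ and $|\fz-l|^2$ are at most $2\beta^2/5$. Hence $|l|^2\leqslant8\beta^2/5<2$, and $l=0$.
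\end{proof}

Let $\Xi(\sigma)$ be the function which vanishes for $\sigma\geqslant\sigma_0$ and satisfies $\sigma\Xi'(\sigma)=4\pi w(\sigma)-\kappa$. Near $0$ it is $(4\pi\beta-\kappa)\log\sigma+O(1)$.

\begin{lemma}\label{tube}
The function $\Psi_P=-\kappa\log N+\Xi(\sigma_P)$ is plurisubharmonic on $\cD$.
\end{lemma}

\begin{proof}
Let $\Omega=-i\partial\bar\partial\log N$ be the invariant K\"ahler form and write $\sigma=\sigma_P$. A tangent vector is represented by $\xi\in M\otimes\CC$ orthogonal to $\cZ$ and $\bar\cZ$, and its squared length is $\|\xi\|^2/4N$. By \eqref{proj},
$$
|\partial\log\sigma(\xi)|^2\leqslant\frac{|\xi'|^2}{|\fz|^2}\leqslant\frac{2(1+\sigma)}{\sigma}\cdot\frac{\|\xi\|^2}{4N}.
$$
Also $i\partial\bar\partial\log\sigma\geqslant\Omega$, because $\log|\fz|^2$ is plurisubharmonic. For $0<\sigma<\sigma_0$ we obtain
$$
i\partial\bar\partial\Psi_P\geqslant4\pi w(\sigma)\Bigl(\Omega-\frac{\sigma}{2(1+\sigma)}\,i\partial\log\sigma\wedge\bar\partial\log\sigma\Bigr)\geqslant0 .
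$$
For $\sigma>\sigma_0$ the left-hand side is $\kappa\Omega$. Finally, $\Psi_P$ is of class $C^{1,1}$ along $\sigma=\sigma_0$ and tends to $-\infty$ along $\fz=0$.
\end{proof}

\smallskip\noindent{\bf A retraction of $\cD$.}
Put
$$
w(Z)=\max_{P\in\cP}w(\sigma_P(Z)),\qquad \mathcal E=\{Z\in\cD:\ h_J(Z)\leqslant w(Z)\text{ for all }J\}.
$$
The function $w(Z)$ is continuous and $\mathcal E$ is closed. A plane is \emph{active} at $Z^*\in\mathcal E$ if $h_J(Z^*)=w(Z^*)$. By Lemma \ref{opposite}, the active planes have a common vector $c$. By Lemma \ref{isolated}, applied to a $P$ with minimal $\sigma_P(Z^*)$, at most one $P$ satisfies $\sigma_P(Z^*)\leqslant\sigma_0$. If there is one, it contains all active planes, and we put $\sigma^*=\sigma_P(Z^*)$. Otherwise we put $\sigma^*=\sigma_0$.

A \emph{decomposition} of $Z\in\cD$ is an expression
$$
Z=Z^*+iA,\qquad Z^*\in\mathcal E,\qquad A=\sum_{J\text{ active at }Z^*}t_Ju_J,\quad t_J\geqslant0 .
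$$
We regard $A$ as an element of the Lie algebra of $\Orth(M\otimes\RR)$, so that the choice of $c$ does not matter. We mark the quantities attached to $Z^*$ with a star, and we put $\lambda^*=w(Z^*)Y^*/N^*$. Then $(\lambda^*,u_J)\geqslant1$ for every $J\ni c$, with equality for the active planes. Therefore $\ell=\sum t_J=(\lambda^*,A)$ is well defined. For active $J$ we have
\begin{equation}\label{dec}
h_J(Z)\geqslant\frac\kappa{4\pi}+t_J,\qquad\text{and also}\qquad 2w(Z^*)\sqrt{N/N^*}\leqslant(\lambda^*,Y)=2w(Z^*)+\ell .
\end{equation}
The first inequality follows from the definition of $h_J(Y)$. The second is the reverse Cauchy--Schwarz inequality.

\begin{lemma}\label{retract}
Every $Z\in\cD$ has a unique decomposition $(Z^*,A)$, and it depends continuously on $Z$. Put
$$
B(Z)=-4\pi\ell+\kappa\log(N/N^*),\qquad\psi_0(Z)=B(Z)+\Xi(\sigma^*).
$$
Then $\psi_0-\kappa\log N$ is plurisubharmonic.
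\end{lemma}

\begin{proof}
Let $\cN$ be the space of all pairs $(Z^*,A)$ as above, and let $\mathrm{pr}:\cN\to\cD$ send a pair to $Z^*+iA$. This map is proper. Indeed, if $Z$ stays in a compact set, then by \eqref{dec} only finitely many planes occur, the $t_J$ are bounded, and $N^*$ is bounded away from zero.

We show that $\mathrm{pr}$ is a local homeomorphism. Fix $Z_0^*\in\mathcal E$, let $S$ be its set of active planes, and work in the tube of a common vector $c$. If $\sigma_P(Z_0^*)\leqslant\sigma_0$ for some $P$, we take $c\in P$ and put $\Psi=\Psi_P$ and $w_1=w(\sigma_P)$. Otherwise we put $\Psi=-\kappa\log N$ and $w_1=\kappa/4\pi$. On some neighbourhood $\mathcal U$ of $Z_0^*$ we have $w=w_1$, and $h_J<w$ for all $J\notin S$.

Let $\Sigma$ be the cone generated by the $u_J$ with $J\in S$, and let $W$ be its span. There is a linear form $\ell$ on $W$ with $\ell(u_J)=1$ for $J\in S$, namely the pairing with $\lambda_0^*$. In the first case the translations by $W\otimes\CC$ do not change $\fz$. So along these translations $\Psi$ is equal, up to a constant, to $g(\sqrt N)$, where $g(1)=0$ and
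$$
g'(R)=-\frac{8\pi w_1}{R}=-\max\Bigl(\frac{2\kappa}{R},\frac{8\pi\beta}{\sqrt{R^2+|\fz|^2/2}}\Bigr).
$$
In the second case the last entry is omitted. The function $g$ is defined also for $\fz=0$ and depends continuously on $\fz$. It is strictly decreasing and strictly convex, and $g(R)\to\infty$ as $R\to0$.

The function $\sqrt N$ is concave on $C$, and it is affine only along rays. Hence
$$
A\longmapsto g\bigl(\sqrt{N(Y-A)}\bigr)-4\pi\ell(A)
$$
is strictly convex on the bounded convex set $\{A\in\Sigma:Y-A\in C\}$. It has a unique minimum point $A(Z)$, which is continuous in $Z$. Its derivative in the direction $u_J$ is $4\pi(w_1/h_J-1)$, evaluated at $Z-iA$. So $A(Z)$ is characterized by two conditions at $Z-iA$: we have $h_J\leqslant w_1$ for all $J\in S$, and $A$ is a non-negative combination of the $u_J$ for which equality holds. If $Z-iA\in\mathcal U$, these conditions say exactly that $(Z-iA,A)\in\cN$. Thus $\mathrm{pr}$ maps the part of $\cN$ with $Z^*\in\mathcal U$ homeomorphically onto the open set $\{Z:Z-iA(Z)\in\mathcal U\}$.

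It follows that $\mathrm{pr}$ is a finite covering. Take the point with $\fz=0$ and $\tau=\omega=e^{2\pi i/3}$. There the planes in $U\oplus U_1$ have height at most $\sqrt3/2<\kappa/4\pi$, and by Lemma \ref{isolated} so do all other planes. By \eqref{dec} this point has exactly one decomposition, with $A=0$. So $\mathrm{pr}$ is a homeomorphism.

On the open set above we have
$$
\psi_0(Z)-\kappa\log N=\inf_\zeta\bigl(\Psi(Z-\zeta)-4\pi\ell(\Im\zeta)\bigr),
$$
where $\zeta\in W\otimes\CC$, $\Im\zeta$ is in the interior of $\Sigma$ in $W$, and $Y-\Im\zeta\in C$. The pairs $(Z,\zeta)$ form a convex tube domain. The function in brackets is plurisubharmonic on it by Lemma \ref{tube}, and it does not depend on $\Re\zeta$. Kiselman's minimum principle \cite{K} states that such an infimum is plurisubharmonic.
\end{proof}

\begin{proof}[Proof of Proposition \ref{weight}]
The poles of $\psi_0$ along the subdomains $\sigma_P=0$ are too strong for 2). We reduce them with the help of the cusp form $\Delta(\tau)=\sum_{r\geqslant 1} b(r)e^{2\pi ir\tau}$ of weight $12$.

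\smallskip
{\bf An extension of $\Delta(\tau)\Delta(\omega)$.}
In coordinates for $P$, with $q=\frac12\fz\cdot\fz$, put
$$
G(Z)=\sum_{r,r'\geqslant1}b(r)b(r')e^{2\pi i(r\tau+r'\omega)}\sum_{j\geqslant0}\frac{11!\,(-4\pi^2rr'q)^j}{j!\,(j+11)!}.
$$
The inner series is majorized by $\exp(4\pi\sqrt{rr'|q|})$. So $G$ converges absolutely for $|q|<\Im\tau\Im\omega$, and in particular for $\sigma_P<1$. The coefficient of $b(r')e^{2\pi ir'\omega}$ is the Cohen--Kuznetsov series of $\Delta$ at $z^2=r'q$. That series transforms under $\SL_2(\ZZ)$ like a Jacobi form of weight $12$ and index $1$ in $(\tau,z)$ (see \cite[\S 3]{EZ}). Hence $G|_{12}\{A\}=G$. Clearly $G|_{12}V=G$. These elements generate $\Orth^+(P)$, so $|G|^2N^{12}$ depends only on $P$.

\smallskip
{\bf Gluing.}
Put $\delta=12-\kappa$ and $\cD_P=\{Z:\sigma_P(Z^*)\leqslant\sigma_0\}$. On $\cD_P$ the points $Z$ and $Z^*$ have the same $\fz$, so $\sigma_P(Z)\leqslant\sigma^*$. The sets $\cD_P$ are closed and disjoint, and they form a locally finite family. On $\cD_P$ put
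$$
\psi_1=\log(|G|^2N^{12})+\delta\log\sigma_P .
$$
Then $\psi_1-\kappa\log N=\log|G|^2+\delta\log(|\fz|^2/2)$ is plurisubharmonic, and
$$
\psi_1=B+\delta\log\sigma^*+\rho,\qquad\rho=\log|G(Z)|^2+4\pi\ell+12\log N^*.
$$

We claim that $\rho$ is bounded above, and that it is bounded below where $\sigma^*$ is small, uniformly in $P$. Take as $\langle e,e_1\rangle$ and $\langle e,f_1\rangle$ planes of maximal height at $Z^*$ in the two rulings. No other plane is active. By Lemma \ref{opposite}.2 and \eqref{hh}, the numbers $N^*$, $\Im\tau^*$ and $\Im\omega^*$ lie in a fixed compact subset of $(0,\infty)$. Since $\ell=\Im(\tau+\omega)-\Im(\tau^*+\omega^*)$, we get
$$
\rho=\log|G_1|^2+O(1),\qquad G_1=Ge^{-2\pi i(\tau+\omega)}.
$$
We have $|q|\leqslant\sigma^*N^*\leqslant\frac14\Im\tau^*\Im\omega^*$. So the term $(r,r')$ of $G_1$ is
$$
O\bigl(|b(r)b(r')|e^{-\pi(r\Im\tau^*+r'\Im\omega^*)}\bigr).
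$$
Thus $G_1$ is bounded. As $\sigma^*\to0$, its difference from $\Delta(\tau)\Delta(\omega)e^{-2\pi i(\tau+\omega)}$ tends to zero uniformly, and the latter function is bounded away from zero. This proves the claim.

Choose a constant $C_0>\sup\rho+1$. Put $\psi=\max(\psi_0,\psi_1-C_0)$ on each $\cD_P$, and $\psi=\psi_0$ elsewhere. This function is invariant. It equals $\psi_0$ where $\sigma^*$ is close to $\sigma_0$, so it satisfies 1). Since $4\pi\beta-\kappa>\delta$, the claim gives
\begin{equation}\label{size}
\psi=-4\pi\ell+\kappa\log(N/N^*)+\delta\log\sigma^*+O(1)
\end{equation}
on all of $\cD$. (Terms with the factor $\delta$ are omitted if $\delta=0$.) Now 2) follows, because $\sigma^*\geqslant\sigma_P(Z)$ on $\cD_P$ and $|\fz|^{-2\delta s}$ is locally integrable on $\CC^{n_0}$ for $\delta s<n_0$.

\smallskip
{\bf Behaviour at a cusp.}
Let $Z\in K$ and $t\geqslant 2$, and consider the decomposition of $Z_t=Z+itu_J$. We have $h_J(Z_t)\geqslant t$. By \eqref{dec} and Lemma \ref{opposite}, the active planes and $J$ have a common vector $c$. In its tube,
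$$
t\leqslant h_J(Y_t)\leqslant(\lambda^*,Y_t)\leqslant2\beta+\ell .
$$
If $J$ is not active, then $\ell\leqslant(A,u_J)\leqslant(Y_t,u_J)$. The last number is the imaginary part of an $\SL_2(\ZZ)$-translate of the coordinate $\tau$ of $Z$ at $J$. So it is bounded independently of $Z\in K$, of $c$ and of $t$. Hence there is $t_0$ such that $J$ is active at $Z_{t_0}^*$ for all $Z\in K$. For $t\geqslant t_0$ we obtain the decomposition of $Z_t$ from that of $Z_{t_0}$ by adding $(t-t_0)u_J$ to $A$. Then $Z^*$ is unchanged, $\ell$ increases by $t-t_0$, and $N$ grows linearly. Now 3) follows from \eqref{size}.
\end{proof}

\section{The lifting of Fourier--Jacobi polynomials}

\begin{theorem}\label{main}
Let $L$ be an even positive definite lattice of rank $n_0\geqslant1$, let $\Gamma$ be a subgroup of finite index in $\Orth^+(2U\oplus L(-1))$, and let $\chi$ be a multiplier system of finite order and of weight $k\in\frac12\ZZ$. Let $m>0$ be a real number such that
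$$
k>12m+2+\frac{n_0}2\qquad\text{and}\qquad k>\frac{23}{2}\,m+2+n_0 .
$$
Then every compatible family of Fourier--Jacobi polynomials of degree $m$, on any $\Gamma$-invariant set of planes, has a lifting $F\in M_k(\Gamma,\chi)$. A cuspidal family lifts to a cusp form. For a family on the set of all planes, the first inequality can be replaced by $k>12m+2$.
\end{theorem}

\begin{proof}
{\bf Reductions.}
By Corollary \ref{extend} we may assume that the family is given on all planes. From now on we use only $k>12m+2$ and the second inequality. A lifting of a cuspidal family on all planes has no term of index $0$ at any plane, so it is a cusp form. We may pass to a normal subgroup of finite index, since the average of a lifting is again a lifting. So we assume that $\chi$ is trivial and that $\Gamma\subset\operatorname{SO}^+(M)$ acts freely on $\cD$.

Choose $m'>m$ such that no index lies in $(m,m')$. Our two inequalities say that $n+12m-k<\min(n_0,m/2)$. So there is $\kappa\in[\frac{23}2,12]$ with $n+12m-k<(12-\kappa)m<n_0$. We fix $s\in(m,m')$ so close to $m$ that
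$$
k>n+\kappa s,\qquad(12-\kappa)s<n_0 ,
$$
and we take $\psi$ from Proposition \ref{weight}. The pointwise norm of a form of weight $k$ is $\|F\|^2=|F|^2N^k$. Lengths and volumes refer to the K\"ahler form $\Omega$.

\smallskip
{\bf The series $\Theta_c$.}
The series $\Theta_c$ of the family converge on $\cD$. Indeed, the planes through $c$ form finitely many orbits under the stabilizer of $c$, and this stabilizer preserves the absolute values of the coefficients. For one plane $J$, the theta decomposition bounds the coefficients of positive index by a polynomial in $(\lambda,\lambda)$. The coefficient at $ru_J$ is bounded by a polynomial in $r$. So $\Theta_c$ has coefficients of polynomial growth, supported on the points of a lattice in $\bar C$.

By a \emph{strip} at $J$ we mean a set $R=\{Z+itu_J:Z\in K,\ t\geqslant0\}$ with $K\subset\cD$ compact. If $c\in J$, then $\Theta_c-\Phi_J$ has only terms of index at least $m'$. So on a strip
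\begin{equation}\label{decay}
\|\Theta_c-\Phi_J\|=O\bigl((1+t)^{k/2}e^{-2\pi m't}\bigr).
\end{equation}

\smallskip
{\bf An approximate lifting.}
Let $d(Z)=\min_c|c|_Z$. Normalize the functions $\max(0,2-|c|_Z/d(Z))$ so that their sum over all $\pm c$ is $1$. We get an equivariant, locally finite partition of unity $(\rho_c)$. The functions $\log|c|_Z$ are uniformly Lipschitz on $\cD$. So the $\rho_c$ have bounded gradients on any region where only finitely many of them are non-zero. Put
$$
F_0=\sum_{\pm c}\rho_c\Theta_c,\qquad\alpha=\bar\partial F_0 .
$$
These forms are $\Gamma$-invariant of weight $k$.

By reduction theory \cite[\S\S 13, 15]{Bo}, $\cD$ is covered by the $\Gamma$-translates of finitely many Siegel sets, and every Siegel set maps to $\Gamma\backslash\cD$ with bounded multiplicity. In rational coordinates at $c\in J$, put $v=\Im\tau$ and $h=h_J(Z)$. A Siegel set is given by upper bounds for $|X|$, $|\Im\fz|/v$, $1/v$ and $v/h$. On such a set the form $|\cdot|_Z^2$ is comparable to
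$$
\operatorname{diag}\bigl((vh)^{-1},\ v/h,\ 1,\dots,1,\ h/v,\ vh\bigr)
$$
in the basis $e,e_1,\dots,f_1,f$. If $v$ is large, then $\rho_c=1$ and $\alpha=0$. The part where $v$ is bounded lies in a strip. So $\alpha$ is supported on the $\Gamma$-translates of finitely many strips.

Any strip $R$ at $J$ lies in a Siegel set. The same comparison shows that only finitely many $\rho_c$ are non-zero on $R$, and that for large $t$ all the corresponding $c$ lie in $J$. Therefore $F_0-\Phi_J$ and $\alpha=\sum\bar\partial\rho_c\,(\Theta_c-\Phi_J)$ satisfy the bound \eqref{decay} on $R$. Since $s<m'$, properties 2) and 3) of $\psi$ give
\begin{equation}\label{finite}
\int_R\|F_0-\Phi_J\|^2e^{-s\psi}<\infty,\qquad\int_{\Gamma\backslash\cD}\|\alpha\|^2e^{-s\psi}<\infty .
\end{equation}

\smallskip
{\bf The $\bar\partial$-equation.}
We use the following theorem of Demailly \cite[Th\'eor\`eme 5.1]{D}. Let a line bundle on a complete K\"ahler manifold of dimension $n$ have a singular Hermitian metric whose curvature is at least $\varepsilon\Omega$, where $\varepsilon>0$. Then every $\bar\partial$-closed square integrable $(n,1)$-form with values in this bundle is $\bar\partial$ of a square integrable $(n,0)$-form.

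The canonical bundle of $\Gamma\backslash\cD$ is the bundle of forms of weight $n$. So $\alpha$ is an $(n,1)$-form with values in the bundle of weight $k-n$. We give this bundle the metric $N^{k-n}e^{-s\psi}$. Its curvature is
$$
(k-n-\kappa s)\,\Omega+s\,i\partial\bar\partial(\psi-\kappa\log N)\geqslant(k-n-\kappa s)\,\Omega .
$$
Hence $\alpha=\bar\partial F_1$ with $\int_{\Gamma\backslash\cD}\|F_1\|^2e^{-s\psi}<\infty$. The form $F=F_0-F_1$ is holomorphic and invariant. By the Koecher principle it is a modular form.

\smallskip
{\bf The Fourier--Jacobi coefficients of $F$.}
By \eqref{finite}, $\|F-\Phi_J\|^2e^{-s\psi}$ is integrable on every strip at $J$. Suppose that the first non-zero Fourier--Jacobi term of $F-\Phi_J$ has index $j\leqslant m$. Take for $K$ a small closed ball on which this term has no zero. For large $t$ we then have $|F-\Phi_J|\gg e^{-2\pi jt}$ on the strip. As $\psi$ is locally bounded above, property 3) gives $e^{-s\psi}\gg e^{4\pi st}t^{-O(1)}$. Since $s>j$, the integral diverges. This contradiction shows that $F$ is a lifting.
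\end{proof}

The first inequality of the theorem cannot be weakened in general.

\begin{proposition}\label{sharp}
Let $m$ be a positive integer. Suppose either that $L$ is unimodular and $k=12m+2+\frac{n_0}2$, or that $L$ is arbitrary, $24m>n_0$ and $k=12m+2$. Then there are a congruence subgroup $\Gamma$ and a compatible family on $\Gamma J_0$, of weight $k$ and degree $m$ with trivial $\chi$, which has no lifting.
\end{proposition}

\begin{proof}
In both cases $k$ is even and $k>2+\frac{n_0}2$. Choose a prime $p$ with $k>\frac{24m}{p+1}+2+\frac{n_0}2$. Let $J_1=VJ_0$, and let $\Gamma$ be the stabilizer in $\Orth^+(M)$ of $J_1$ modulo $p$. Modulo $p$, every $J\in\Gamma J_0$ meets $J_1$ in exactly one line.

Let $\lambda_0=e_1+mf_1$, so that $(\lambda_0,Z)=\tau+m\omega$. Let $\Theta_e$ be the sum of $e^{2\pi i(\lambda,Z)}$ over the orbit of $\lambda_0$ under the stabilizer of $e$ in $\Gamma$. Define $\Theta_c$ by equivariance for $c\in\Gamma e$, and put $\Theta_c=0$ for all other $c$. Put $m_c=m$ if $c$ lies in $J_1$ modulo $p$, and $m_c=m/p$ otherwise. On $J_0$ the mean of $m_c$ is $2m/(p+1)$. So Lemma \ref{RR} gives $\Phi_{J_0}$, and hence an equivariant family on $\Gamma J_0$.

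Let $J\ne J'$ be planes of $\Gamma J_0$ through $c$. If $c$ is not in $J_1$ modulo $p$, then modulo $p$ each of the two planes is spanned by $c$ and a vector of $J_1$. In this case $p$ divides $(u_J,u_{J'})$. So for every $c$, \eqref{shared} shows that a $\lambda$ of index at most $m$ at both planes satisfies $h_J(\lambda),h_{J'}(\lambda)\leqslant m_c$. Thus the family is compatible.

Suppose that $F$ is a lifting. Since $\Gamma\supset V\Gamma^JV$, the coefficient $\phi(\omega,\fz)$ of $e^{2\pi i\tau}$ in $F$ is a Jacobi form of weight $k$ and index $1$ for the full Jacobi group of $L$. Its terms $e^{2\pi i(j\omega+l\cdot\fz)}$ with $j\leqslant m$ are prescribed by $\Theta_e$. The norm $2j-l\cdot l$ equals $(\lambda_0,\lambda_0)=2m$ only for $j=m$ and $l=0$. Hence
$$
\phi=e^{2\pi im\omega}+O(e^{2\pi i(m+1)\omega}).
$$
In the first case $\phi$ is the product of the Jacobi theta-series of $L$ and a modular form $g(\omega)$. In the second case put $g(\omega)=\phi(\omega,0)$. In both cases $g/\Delta^m$ is a non-zero holomorphic modular form of weight $2$ for $\SL_2(\ZZ)$, which is impossible.
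\end{proof}

\section{Jacobi forms of half-integral weight}

We now show that the first Fourier--Jacobi coefficient satisfies \eqref{sym} automatically. We use two facts from \cite[\S 1]{CG}. If $J_{k,L;t}(v_\eta^D\times\nu)\neq0$, then $L(t)$ is integral. The restriction to the Heisenberg group of a multiplier system of $\Gamma^J$ is determined by its values on the centre. We denote by $\Gamma(24)$ the principal congruence subgroup of level $24$ in the stable orthogonal group.

\begin{theorem}\label{half}
Let $L$ have rank $n_0\geqslant 1$ and let $0\ne\varphi\in J_{k,L;t}(v_\eta^D\times\nu)$, where $k\in\frac12+\ZZ$, so that $D$ is odd. Assume one of the following.

{\rm a)} $k>n_0+2$. In this case put $Q=24$ and $\Gamma=\Gamma^J\cdot\Gamma(24)\subset\tO(2U\oplus L(-Qt))$.

{\rm b)} $D$ divides $24$ and $k\geqslant n_0+2+\frac D2$. In this case put $Q=24/D$ and $\Gamma=\tO(2U\oplus L(-Qt))$.

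Then there is a modular form of weight $k$ for $\Gamma$, with a multiplier system of finite order, whose Fourier--Jacobi expansion is
$$
F(Z)=\varphi(\tau,\fz)e^{2\pi i\omega/Q}+\sum_{j\geqslant1}\varphi_j(\tau,\fz)e^{2\pi i(j+1/Q)\omega}.
$$
If $\varphi$ is a cusp form, then $F$ can be chosen to be a cusp form.
\end{theorem}

\begin{proof}
Put $\Lambda=L(Qt)$, $L_1=U_1\oplus\Lambda(-1)$ and $M=U\oplus L_1$. We have $Q=8$ or $Q=24$, and all inner products in $\Lambda$ are divisible by $Q$. The inequalities \eqref{bound} hold with $m=1/Q$. By Theorem \ref{main} it is enough to find $\chi$ and to verify \eqref{sym} for $\Phi=\varphi\, e^{2\pi i\omega/Q}$.

\smallskip
{\bf The multiplier system.}
A character of finite order of the double cover of $\tO(M)$ restricts to a power of $v_\eta$ on the double cover of $\SL_2(\ZZ)$. The exponents which occur form a subgroup of $\ZZ/24\ZZ$. By \cite[Theorem 1]{WW}, the lattice $M$ has a Borcherds product of half-integral weight, because all inner products in $\Lambda$ are divisible by $8$. So the subgroup contains an odd number, and therefore it contains $3$. If $Q=24$, it also contains $8$. To see this, apply \cite[Theorem 2.2]{CG} to the product of $\eta^8$ and a Jacobi Eisenstein series of index $1$ for $L(8t)$. So in all cases there is a multiplier system $\chi_0$ of $\tO(M)$ which restricts to $v_\eta^{24/Q}$. After a twist by $\det$ we have $\chi_0(V)=1$.

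In case b) put $\chi=\chi_0$. In case a) put $\chi=\chi_0\varepsilon$, where $\varepsilon=v_\eta^{D-1}(A)$ on $\{A\}H(\Lambda)\Gamma(24)$. This is a well-defined character, since $v_\eta^{D-1}(A)$ depends only on $A$ modulo $12$.

Let $T_x$ be the translation by $x\in L_1$. Since $V$ conjugates $T_{e_1}$ to $T_{f_1}$, we have $\chi(T_{e_1})=e^{2\pi i/Q}$. Therefore $\Phi$ transforms with $\chi$ under $\Gamma^J$.

\smallskip
{\bf Reduction to a stabilizer.}
Let $\gamma$ and $\lambda\in\bar C$ be as in \eqref{sym}. Both sides of \eqref{sym} vanish unless $e^{2\pi i(\lambda,x)}=\chi(T_x)$ for all $x\in L_1$, so we assume this. We have $\chi(T_{f_1})=e^{2\pi iD/24}$, and $\chi(T_x)=\pm1$ for $x\in\Lambda$. Hence $\mu=Q\lambda$ satisfies
$$
\mu\in L_1^\vee,\qquad(\mu,\Lambda)\subset4\ZZ,\qquad(\mu,e_1)=(\gamma\mu,e_1)=1 .
$$
For isotropic $a$ and for $b\perp a$ let
$$
E(a,b)x=x+(x,a)b-(x,b)a-\tfrac12(b,b)(x,a)a
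$$
be the Eichler transvection. In particular $T_b=E(e,b)$. Since $\gamma$ is stable, we have $\gamma\mu-\mu\in y+\ZZ e_1$ for some $y\in\Lambda$. A comparison of norms gives $\gamma\mu=E(e_1,y)\mu$. The element $E(e_1,y)$ lies in $\Gamma^J$, so \eqref{sym} holds for it. It remains to prove that $\chi(\gamma)=1$ when $\gamma\mu=\mu$.

In case a) we have $\det\gamma=1$ and $\gamma e_1\equiv e_1\bmod24$, so $\varepsilon(\gamma)=1$. Thus in both cases we must show that $\chi_0(\gamma)=1$.

\smallskip
{\bf Reflections.}
Let $S=\mu^\perp\cap L_1$, and let $\bar S$ be the quotient of $S$ by its radical. This is an even negative definite lattice. Every element of $\bar S^\vee$ is induced by some $x\in L_1^\vee$, and $\gamma x-x\in S$. So $\gamma$ induces an isometry $\bar\gamma$ of finite order which is trivial on $\bar S^\vee/\bar S$.

The lattice $S$ is generated by $f_1-(\mu,f_1)e_1$ and the vectors $y-(\mu,y)e_1$ with $y\in\Lambda$. The latter vectors have products in $4\ZZ$ with all of $S$, so $\bar\gamma-1$ maps them into $4\bar S$. Therefore $\bar\gamma-1$ has cyclic image on $\bar S/4\bar S$, and its $2\times2$ minors are divisible by $4$.

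Suppose that $\bar\gamma$ has two eigenvalues $\zeta,\zeta'\neq1$, counted with multiplicity. Then $(\zeta-1)(\zeta'-1)/4$ is a non-zero algebraic integer whose conjugates have absolute value at most $1$. This forces $\zeta=\zeta'=-1$. But then the image of $\bar\gamma-1$ on $\bar S/4\bar S$ contains $(\ZZ/2\ZZ)^2$, a contradiction. So $\bar\gamma$ is the identity or a reflection. The second possibility occurs only in case b), because $\det\bar\gamma=\det\gamma$.

A reflection which is trivial on the discriminant group of $\bar S$ is the reflection in a vector $r\in S$ of norm $-2$. The two coordinates of $r$ in $U_1$ are odd, since the norms in $\Lambda$ are divisible by $8$. So $(r,M)=\ZZ$. By Eichler's criterion \cite[Proposition 3.3]{GHS}, $r$ is equivalent to $e_1-f_1$ under $\tO(M)$, and so the reflection $s_r$ is conjugate to $V$. The conjugation respects our lifts to the double cover, because they are the lifts whose square root equals $1$ on the mirror. Thus $\chi_0(s_r)=1$. Replacing $\gamma$ by $s_r\gamma$, we may assume that $\bar\gamma=1$.

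\smallskip
{\bf Transvections.}
If $(\mu,\mu)>0$, then $\gamma=1$. Otherwise let $a$ be a primitive vector of $L_1$ proportional to $\mu$. Then $\gamma=E(a,b)$ with $b\in S\otimes\QQ$. Applying $\gamma$ to some $x\in L_1^\vee$ with $(x,a)=1$, we see that $b$ can be chosen in $S$. In $\tO(M)$ we have
$$
T_bE(a,f)T_b^{-1}=E\bigl(a,f+b-\tfrac12(b,b)e\bigr)=E(a,f)\,E(a,b)\,T_a^{(b,b)/2}.
$$
The real vector group of all $E(a,\cdot)$ has a unique continuous lift to the double cover, so this identity holds there as well. Hence $\chi_0(\gamma)=\chi_0(T_a)^{-(b,b)/2}$. We also know that $\chi(T_a)=e^{2\pi i(\lambda,a)}=1$. This finishes case b). In case a) it gives
$$
\chi_0(\gamma)=\varepsilon(T_a)^{(b,b)/2}=\exp\Bigl(2\pi i\,\frac{D-1}2\cdot\frac{(a,e_1)(b,b)}{24}\Bigr).
$$
This is $1$, because $(a,e_1)(b,b)=(\gamma e_1-e_1,b)$ is divisible by $24$.
\end{proof}

\noindent{\bf Example 4.2.} {\it Theta-products of half-integral weight.}
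Let $\vartheta$ be the odd Jacobi theta-series and let $1\leqslant r\leqslant5$. The product
$$
\eta(\tau)^{27-3r}\,\vartheta(\tau,z_1)\cdots\vartheta(\tau,z_r)
$$
is a Jacobi cusp form of weight $\frac{27}2-r$ and index $\frac12$ for $rA_1$, with $D=3$. By Theorem \ref{half} b), it is the first Fourier--Jacobi coefficient of a cusp form for $\tO(2U\oplus r\langle-8\rangle)$. For $r=5$ this is a cusp form of weight $\frac{17}2$ in signature $(2,7)$, and the weight is equal to the bound in the theorem.

\end{document}
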